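\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\title{Characteristic classes of Higgs bundles for split real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The division of theta characteristics into even and odd goes back to Riemann, and Atiyah \cite{At} explained it as a mod 2 index. Hitchin \cite{Hit} met it again in the character variety of $SL(n,\R)$. A Higgs bundle for this group with a smooth spectral curve gives a theta characteristic on that curve, and Theorem 1 of \cite{Hit} identifies its parity with the Stiefel-Whitney class $w_2$. Thus $w_2$ is a quadratic function on the points of order $2$ of a Prym variety, and its zeros can be counted. The same paper treats the Chern class for $Sp(2m,\R)$. Here we allow any split semisimple group, and we allow the curve to have arbitrary isolated singularities.

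Let $G^r$ be a connected split real semisimple Lie group with finite centre, and $U$ a maximal compact subgroup. A $G^r$-Higgs bundle on a compact Riemann surface $\Sigma$ of genus $g>1$ has a characteristic class $c\in\pi_1(U)$. Fix a point $a$ in the base of the integrable system whose discriminant is not identically zero. Let $\chi(a,c)$ be the Euler characteristic of the space of Higgs bundles of class $c$ over $a$, each weighted by $1/|{\rm Aut}|$. For generic $a$ this counts a finite set, but in general the space has components of positive dimension.

For $SL(2,\R)$ a Higgs bundle over $a$ comes from a factorization of a quadratic differential. A zero of order $\nu$ can be shared between the two factors in $\nu+1$ ways, and each way makes its own contribution to $c$. Our main result, Theorem \ref{main}, shows that the answer is always assembled from the zeros $z$ of the discriminant:
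$$\sum_{c}\kappa(c)\,\chi(a,c)=\sum_{\delta}\left(\frac{|M|}{\dim\delta}\right)^{2g-2}\prod_z I_z(\delta).$$
Here $\kappa$ is any unitary character of $\pi_1(U)$, so the formula determines every $\chi(a,c)$. The finite group $M$ is the centralizer in $U$ of a split Cartan subalgebra, and $\delta$ runs over certain projective representations of $M$. The factor $I_z(\delta)$ is an explicit sum over subwords of a word in the simple reflections, read off from the singularity at $z$.

Suppose that $G^r$ is the split form of a simply connected simple complex group and that $a$ is generic. Then the fibre of the complex moduli space is an abelian variety of dimension $p=(g-1)\dim G^r$. Theorem \ref{two} shows that $c$ mod $2$ is the parity of a theta function at the points of order $2$, and counts its zeros. For $G_2$, $E_6$ and $E_8$, for example, there are $2^{p-1}(2^p+1)$ of them.

The description of generic real fibres by points of order $2$ holds for all split groups \cite{LS}, and there are cameral descriptions of regular Higgs fields for more general real forms \cite{GP},\cite{HM}. The calculation of characteristic classes has been extended to orthogonal groups, on generic fibres, by Schaposnik \cite{LS2} and by Baraglia and Schaposnik \cite{BS}. The quadratic function for $SL(n)$ also enters Baraglia's calculation of the monodromy \cite{Bar}. On singular curves, theta characteristics were counted by Harris \cite{Har} in the locally free case and by Piontkowski \cite{Pi} for each fixed local type. These calculations use the linear structure of a classical group.

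We use instead a finite subgroup of $U$ away from the discriminant. Near a zero of the discriminant we show, by means of harmonic maps, that the space of local Higgs bundles has the homotopy type of a space of closed chains of real flags. Relations of this kind for complex groups were proposed in \cite{STZ},\cite{Tr} and studied for homogeneous singularities in \cite{BBMY}. We do not count the fibres over which the discriminant vanishes identically, where automorphism groups can be infinite.

\section{Higgs bundles}

Let $\lie{g}$ be the complexified Lie algebra of $G^r$, and $\lie{a}$ a split Cartan subalgebra with complexification $\lie{t}$, roots $\Delta$ and Weyl group $W$. In a Chevalley basis the Cartan involution $\theta$ is $-1$ on $\lie{t}$ and takes $e_\alpha$ to $-e_{-\alpha}$. The elements $Z_\alpha=e_\alpha-e_{-\alpha}$ span the Lie algebra $\lie{u}$ of $U$. Write $H$ for the complexification of $U$ and $\lie{m}$ for the $-1$ eigenspace of $\theta$ in $\lie{g}$.

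A $G^r$-Higgs bundle is a holomorphic principal $H$-bundle $E$ with a section $\Phi$ of $E(\lie{m})\otimes K$. Its class $c$ is the obstruction to lifting $E$ to the universal cover of $H$. The invariant polynomials of $\Phi$ form its {\it characteristic} $a$, which is locally a map to $\lie{t}/W$. The discriminant is the section of $K^{|\Delta|}$ defined by $\prod_{\alpha\in\Delta}\alpha$.

Let $M$ and $N$ be the centralizer and normalizer of $\lie{t}$ in $H$. They are finite subgroups of $U$, with $N/M=W$. An element of $\lie{m}$ with non-zero discriminant is $H$-conjugate to an element of $\lie{t}$, and its orbit is closed with stabilizer conjugate to $M$ \cite{KR}. In particular, when the discriminant is not identically zero every Higgs bundle over $a$ is stable.

Let $\tilde M$ and $\tilde N$ be the inverse images of $M$ and $N$ in the universal cover $\tilde U$. Put
$$n_\alpha=\exp(\pi Z_\alpha/2)\in\tilde N,\qquad m_\alpha=n_\alpha^2\in\tilde M,\qquad \tau_\alpha=n_\alpha+n_\alpha^{-1}\in\Z[\tilde N].$$
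If $n\in\tilde N$ lies over $w\in W$ then $\Ad(n)Z_\alpha=\pm Z_{w\alpha}$, and so
\begin{equation}
n\tau_\alpha n^{-1}=\tau_{w\alpha}.
\label{conj}
\end{equation}
In particular $\tau_\alpha$ commutes with $\tilde M$. For simple roots $\alpha_i$ we write $Z_i,n_i,m_i,\tau_i$. The group $\tilde M$ is the fundamental group of the real flag manifold, and by \cite{Wig} it has generators $m_i$ and defining relations
\begin{equation}
m_im_jm_i^{-1}=m_j^{\epsilon_{ij}},\qquad \epsilon_{ij}=(-1)^{\alpha_j(\alpha_i^\vee)}.
\label{pres}
\end{equation}
If $G^r$ is the split form of a simply connected simple complex group of rank $r$, then $|M|=2^r$ and $\pi_1(U)$ is generated by $m_\alpha^2$ for a long root $\alpha$. It is infinite in type $C_r$ (including $A_1$ and $B_2$) and has order $2$ otherwise.

\section{Cameral data}\label{cam}

Away from the zeros of the discriminant, the frames in which $\Phi$ takes values in $\lie{t}$ form a principal $N$-bundle. We call them {\it diagonalizing frames}. Their quotient by $M$ is the cameral cover, the $W$-cover defined by $a$. Conversely, any such $N$-bundle gives a Higgs bundle there. It remains to extend across the zeros.

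Take a disc $D$ with coordinate $t$ on which the discriminant vanishes only at $0$, and trivialize $K$ by $dt$. Let $\gamma(t)\in\lie{t}$ be a many-valued lift of $a$, with a chosen branch at a point $t_0\ne0$. A {\it framing} of a Higgs bundle on $D$ is a frame at $t_0$ in which $\Phi(t_0)=\gamma(t_0)$. Trivialize $E$ so that this frame is $1$, and continue it as a diagonalizing frame once round the origin. We obtain a path in $H$ from $1$ to a point of $N$, that is, an element $n\in\tilde N$. It does not depend on the trivialization.

Let $X_n$ be the set of framed Higgs bundles on $D$ with characteristic $a$ and invariant $n$, and let $X$ be the disjoint union of the $X_n$. These sets are unchanged if we shrink $D$ and move $t_0$ along a path.

Two framed Higgs bundles whose invariants have the same image in $N$ are uniquely isomorphic over $D\setminus0$. The map $H\times\lie{t}\rightarrow\lie{m}$ is finite off the discriminant, so the matrix entries of a diagonalizing frame are $O(|t|^{-k})$, with $k$ depending only on $a$. The isomorphism therefore has a pole of bounded order. Regularity of $\Phi$ is a closed condition in the affine Grassmannian of $H$, so each $X_n$ is a projective variety and only finitely many are non-empty. Define
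$$\zeta=\sum_n\chi(X_n)\,n\in\Z[\tilde N].$$
Changing the framing shows that $\zeta$ commutes with $\tilde M$.

Now let $z_1,\dots,z_k$ be the zeros of the discriminant on $\Sigma$. Choose a base point, a point of the cameral cover above it, and standard generators for the fundamental group of the punctured surface. Each $z_j$ then has its varieties $X^j_n$ and its element $\zeta_j$.

\begin{prp}\label{glue}
The Higgs bundles over $a$, framed at the base point, are parametrized by the disjoint union of the varieties $X^1_{n_1}\times\dots\times X^k_{n_k}$. The union is over those $x_i,y_i\in N$ $(1\le i\le g)$ and $n_j\in\tilde N$ which lift the monodromy of the cameral cover and for which
\begin{equation}
c=\prod_i[x_i,y_i]\prod_j n_j
\label{class}
\end{equation}
lies in $\pi_1(U)$, the commutators being taken in $\tilde N$. The element $c$ is the characteristic class.
\end{prp}

\begin{prf}
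The condition on (\ref{class}) says that we have an $N$-bundle on the punctured surface, and $X^j_{n_j}$ parametrizes its extensions over $z_j$ with invariant $n_j$. Remove one more point and lift $x_i,y_i$ to $\tilde N$. Together with the $n_j$ they define a flat $\tilde N$-bundle, hence a lift of $E$ to the universal cover of $H$. By the definition of $n_j$ this lift extends over $z_j$. The obstruction to extending it over the last point is (\ref{class}).
\end{prf}

Formula (\ref{class}) fixes our sign convention for $c$. For $SL(n,\R)$ it is the lifting problem of \cite{EOP}, mentioned in \cite{Hit}. The group $M$ acts on framed Higgs bundles with the automorphism groups as stabilizers, so $\chi(a,c)$ is the Euler characteristic of the framed space of class $c$, divided by $|M|$.

\begin{prp}\label{simple}
At a simple zero of the discriminant, where $\alpha(\gamma(0))=0$, we have $\zeta=\tau_\alpha$.
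\end{prp}

\begin{prf}
We may assume that the semisimple part of $\Phi(0)$ is $\gamma(0)$. Let $\lie{l}$ be the centralizer of $\gamma(0)$. Since $\ad\Phi(0)$ is invertible on $\lie{g}/\lie{l}$, the implicit function theorem gives a gauge near $0$ in which $\Phi$ lies in $\lie{l}\cap\lie{m}$. Thus $\Phi=\Phi_0+\beta_+v_++\beta_-v_-$, where $\Phi_0\in\ker\alpha$, $[Z_\alpha,v_\pm]=\pm2iv_\pm$ and $v_++v_-=\alpha^\vee$. The characteristic determines $\Phi_0$ and $\beta_+\beta_-$, which has a simple zero.

The framings lie in $\exp(\C Z_\alpha)M$, which normalizes $\lie{l}$, so we may take the framing to be $1$. Up to gauge transformations $\exp(f(t)Z_\alpha)$ with $f(t_0)=0$ there are then two possibilities, according as $\beta_+$ or $\beta_-$ vanishes. The diagonalizing frame is $\exp(\vartheta Z_\alpha)$ with $e^{4i\vartheta}=\beta_+/\beta_-$, so their invariants are the two distinct elements $n_\alpha^{\pm1}$.
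\end{prf}

This is all the local information needed for generic fibres. The next two sections calculate $\zeta$ at a zero of any order $\nu$.

\section{Stokes data}\label{stokes}

A framed bundle on a disc lifts uniquely to any covering group, so $X_n$ depends only on the Lie algebra. In this section and the next we work with the connected real adjoint group $G$, a group of matrices on $\lie{g}$. Its universal cover is $\tilde G$, and $o$ is the base point of the symmetric space $G/U$.

On the cut disc $0\le\arg t\le2\pi$ put
$$\phi(t)=\re\int_0^t\gamma\,dt\in\lie{a}.$$
Call a path {\it monotone} if the derivative of $\phi$ along it stays in one open Weyl chamber, except possibly at $t=0$. For each root, $t\alpha(\gamma)$ has a leading term $c_\alpha t^{\nu_\alpha}$ with $\nu_\alpha\ge1$ rational. Near the origin the ray of argument $\vartheta$ is monotone unless some $\re(c_\alpha e^{i\nu_\alpha\vartheta})$ vanishes. Near any given direction, a logarithmic spiral of generic slope is monotone.

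After rotating the coordinate and shrinking $D$, we can therefore choose monotone rays $\rho_0,\dots,\rho_d$, with arguments increasing from $0$ to $2\pi$, such that consecutive rays are joined by monotone spirals arbitrarily near the origin. We take the angles between them to be less than $\pi/\max\nu_\alpha$. Then a root which is positive on $\phi(\rho_j)$ and $\phi(\rho_{j+1})$ is non-negative on $\phi(S_j)$, where $S_j$ is the closed sector between the rays. The point $t_0$ will lie on $\rho_0$.

Take the chamber $C$ containing $\phi(\rho_0)$ as fundamental, and let $v_jC$ be the chamber containing $\phi(\rho_j)$. Write $B=MAQ$ for the Borel subgroup, with $A=\exp\lie{a}$ and $Q$ unipotent, and $Q^-$ for the opposite of $Q$. The group $A$ and the unipotent subgroups lift isomorphically to $\tilde G$. Concatenating reduced words for the elements $v_j^{-1}v_{j+1}$ gives the {\it Stokes word}
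$$s_{i_1}s_{i_2}\cdots s_{i_L},\qquad L=\sum_{\alpha\in\Delta}\nu_\alpha=\nu+|\Delta|.$$
The roots $\beta_l=s_{i_1}\cdots s_{i_{l-1}}(\alpha_{i_l})$ list the walls crossed by $\phi$ as $t$ goes round the origin. Following Deodhar \cite{Deo}, call $J\subset\{1,\dots,L\}$ {\it distinguished} if
\begin{itemize}
\item after deleting the letters in $J$, the product of the word is $1\in W$, and
\item each deleted letter, multiplied on the right, would shorten the product of the retained letters before it.
\end{itemize}

Let $O_j$ be the $G$-orbit of the pair of real flags $(v_jB,v_{j+1}B)$. Let $Y$ be the space of sequences $f=(f_0,\dots,f_d)$ in $G/B$ with $f_0=f_d=B$ and $(f_j,f_{j+1})\in O_j$. Starting from $h_{-1}=1$, there are unique $h_j=h_j(f)\in\tilde G$ such that
$$(f_j,f_{j+1})=h_j(v_jB,v_{j+1}B)$$
and $h_{j-1}^{-1}h_j$ lies in the unipotent group whose roots are positive on $v_jC$ and negative on $v_{j+1}C$. These are real Stokes data (compare \cite{Bo}). Since $f_d=B$, we have $h_{d-1}\in AQn$ for a unique $n\in\tilde N$. This divides $Y$ into open and closed subsets $Y_n$.

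We shall compare $X$ and $Y$ through maps to $G/U$ which depend on a parameter $R\rightarrow\infty$. A quantity is {\it moderate} if it is bounded by $e^{o(R)}$, and {\it negligible} if it is $O(e^{-\epsilon R})$ for some $\epsilon>0$. All estimates are uniform in the other parameters. Write $x\equiv x'$ if the difference is negligible, and $u\sim u'$ for points of $G/U$ at distance $o(R)$. Thus $h\in G$ is moderate exactly when $ho\sim o$.

We need some facts about continuous semialgebraic functions on a closed semialgebraic set in $\R^k$. They have polynomial growth. If $\varphi_2$ vanishes on the zero set of $\varphi_1$, the \L ojasiewicz inequality gives $|\varphi_2|^e\le{\rm const.}(1+|x|)^{e'}|\varphi_1|$ for some $e,e'>0$ \cite[\S2.6]{BCR}. The zero set of $\varphi_1$ is a semialgebraic neighbourhood retract \cite{DK}. It follows that
\begin{itemize}
\item[(L)] a moderate point at which $\varphi_1$ is negligible lies, for large $R$, in the domain of the retraction, and is moved negligibly by it.
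\end{itemize}
For this purpose we regard $Y$ as a closed subset of the space $Z$ of sequences with $f_0=f_d=B$ and no pair $(f_j,f_{j+1})$ in $\overline{O}_j\setminus O_j$. We embed $Z$ as a closed set by using the reciprocal of the distance to its complement as an extra coordinate.

\begin{prp}\label{diamond}
(i) If $h$ and $e^{-R\xi}he^{R\xi}$ are moderate, where $\xi\in C$, then $h=qb$ with $q\in Q^-$, $q\equiv1$ and $b\in B$ moderate.

\noindent (ii) If $he^{R\phi}o\sim h'e^{R\phi}o$ at both ends of a monotone path, then this holds along the path. At each interior point, $e^{-R\phi}h^{-1}h'e^{R\phi}$ is negligibly close to a moderate element of $MA$.
\end{prp}

\begin{prf}
In a basis of weight vectors, the entries of $h$ which are expanded by the conjugation are negligible. Their vanishing defines $B$, so (L) gives $h\equiv b'\in B$. The Gauss decomposition of $hb'^{-1}\equiv1$ proves (i).

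Suppose next that $\eta$ and $\xi-\eta$ lie in $\overline C$. Then $e^{-R\eta}be^{R\eta}$ is moderate. Taking $\eta=\xi$ shows that $e^{-R\xi}qe^{R\xi}$ is moderate, and the root components of $\log q$ then show that $e^{-R\eta}qe^{R\eta}$ is moderate. If $\eta$ and $\xi-\eta$ lie in $C$, the conjugates of both unipotent factors are $\equiv1$. For (ii), apply this to $e^{-R\phi}h^{-1}h'e^{R\phi}$ at the initial point, using the chamber of the path and the increments of $\phi$.
\end{prf}

Let $T$ be a finite polyhedron. A {\it flat family} over $T$ is a family of maps $u:D\rightarrow G/U$, jointly continuous on $[R_0,\infty)\times T\times D$, such that
\begin{equation}
u\sim k_je^{R\phi}o\ \hbox{ on each }S_j,\qquad u\sim e^{R\phi}o\ \hbox{ on }\rho_0.
\label{flat}
\end{equation}
The $k_j\in G$ may depend on the parameters in any way. They are moderate because $u(0)\sim o$. We identify families which agree for large $R$ on a smaller disc. A homotopy is a flat family over $T\times[0,1]$, and ${\mathcal F}(T)$ denotes the set of homotopy classes. Families with $u\sim u'$ are homotopic by geodesic interpolation.

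A continuous moderate map $f:[R_0,\infty)\times T\rightarrow Y$ defines a flat family $u_f$. For $t\in S_j$, let $u_f(t)$ be the point at time $R$ on the geodesic from $o$ which stays at bounded distance from $s\mapsto h_j(f)e^{s\phi(t)}o$, $s\ge0$. By convexity that distance is at most $\dist(o,h_jo)$. The formulas for adjacent sectors agree in an angular neighbourhood of $\rho_j$, where both give the same point of the Weyl chamber from $o$ to $f_j$. So $u_f$ is continuous, and it satisfies (\ref{flat}) on slightly enlarged sectors.

\begin{prp}\label{betti}
Every flat family satisfies $u\sim u_f$ on a smaller disc, for some $f$. The map $f\mapsto u_f$ induces a bijection $[T,Y]\rightarrow{\mathcal F}(T)$.
\end{prp}

\begin{prf}
Fix a non-zero point $t_j$ on each $\rho_j$. The Cartan projection of $u(t_j)$ is $Rv_j^{-1}\phi(t_j)+o(R)$, which is regular, so the geodesic from $o$ through $u(t_j)$ determines a flag $f_j'$. It depends continuously on the parameters. By Proposition \ref{diamond}(i),
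$$(f'_j,f'_{j+1})\equiv k_j(v_jB,v_{j+1}B),\qquad f'_0\equiv f'_d\equiv B.$$
Replace $f'_0$ and $f'_d$ by $B$. Then $f'$ is a moderate point of $Z$, and the distances of its pairs from the $\overline O_j$ are negligible. By (L) it retracts to a continuous moderate $f\equiv f'$ with values in $Y$.

By (L) again, $h_j(f)^{-1}k_j$ is negligibly close to a moderate element of $v_jBv_j^{-1}\cap v_{j+1}Bv_{j+1}^{-1}$. The roots of this group are non-negative on $\phi(S_j)$, so that element stays moderate under conjugation by $e^{-R\phi}$. So does the negligible error, once the disc is small enough. Hence $u\sim u_f$ on a smaller disc.

Replacing the argument $R$ of $f$ by $R_0+s(R-R_0)$, $0\le s\le1$, gives a moderate homotopy to a map independent of $R$. This proves surjectivity. Applied to $u_f$ the construction returns $f$, so applying it to a homotopy proves injectivity.
\end{prf}

\section{Harmonic maps}\label{harm}

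Let $u:D\rightarrow G/U$ be smooth, with a local lift $F$ to $G$. The $\lie{u}$-component of $F^{-1}dF$ is a connection, and we write the other component as $R\re(\Phi\,dt)$. Then $u$ is harmonic exactly when $\Phi$ is holomorphic. Conversely, a Higgs bundle with a reduction to $U$ which solves Hitchin's equation for $R\Phi/2$ gives a harmonic map, unique up to the action of $G$. We call such a reduction a harmonic metric. We use the following standard results.
\begin{itemize}
\item The distance between two harmonic maps is subharmonic, as is any convex function of a harmonic map. The Dirichlet problem has a unique solution, depending continuously on the boundary values \cite{Ham}. If the image lies in a ball of radius $O(R)$, the derivative is $O(R)$ on interior compact sets \cite{Ch}.
\item A Higgs bundle on a closed disc has a unique harmonic metric with given boundary values \cite{Don}. It depends continuously on the data, since the linearized equation is invertible.
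\item If the characteristic is bounded, the norm of $\Phi$ in a harmonic metric is bounded on interior compact sets, independently of $R\ge1$. This is Simpson's estimate \cite{Sim},\cite[\S2]{Mo}.
\end{itemize}
The second result is applied in the adjoint representation. The solution is a reduction to $U$ if its boundary values are: uniqueness makes it $\theta$-invariant, while the norm of the Lie bracket is subharmonic and, among metrics of determinant one, is least exactly for those defined by compact real forms.

A {\it Higgs family} over $T$ is a continuous family of Higgs bundles on $D$, parametrized by $[R_0,\infty)\times T$, whose characteristics tend uniformly to $a$ as $R\rightarrow\infty$. It is to be framed, by a diagonalizing frame in which $\Phi(t_0)\rightarrow\gamma(t_0)$. As before we may increase $R_0$ and shrink $D$, transporting the framing along $\rho_0$. Let ${\mathcal H}(T)$ be the set of homotopy classes. The invariant $n\in\tilde N$ is defined for large $R$ and is locally constant.

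\begin{prp}\label{dolb}
The natural map $[T,X]\rightarrow{\mathcal H}(T)$ is bijective.
\end{prp}

\begin{prf}
Take $t_0$ in the interior of $D$. The diagonalizing frames give a reduction to $U$ along the circle $|t|=t_0$. By the factorization theorem for loop groups \cite[8.1.1]{PS}, there is a unique holomorphic trivialization on $|t|\le t_0$ which is unitary on the circle and equals the framing at $t_0$. It turns the family into a continuous map $\Phi$ to the Banach space of holomorphic $\lie{m}$-valued functions on this disc, continuous up to the boundary, with value in $\lie{t}$ at $t_0$. In the same way $X$ is embedded in this Banach space.

On the circle $\Phi$ is $U$-conjugate to a bounded element of $\lie{t}$, so $\Phi$ is bounded on the disc. The diagonalizing frames are therefore bounded on an annulus inside the circle. Being unitary on the circle, they extend boundedly across it by reflection. Thus $\Phi$ is bounded on a larger disc, and Montel's theorem shows that its distance from $X$ tends to zero.

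The projective variety $X$ is a compact absolute neighbourhood retract. Let $\Phi'$ be the image of $\Phi$ under a neighbourhood retraction. Then $\Phi'-\Phi\rightarrow0$, so the segment from $\Phi$ to $\Phi'$ is a homotopy of Higgs families. Making $\Phi'$ independent of $R$ as before proves surjectivity. Retracting a homotopy proves injectivity.
\end{prf}

\begin{prp}\label{tohiggs}
Let $u$ be a flat family, and $u'$ the harmonic map with the same boundary values on a sufficiently small disc. Then $u'\sim u$, and the characteristic of $u'$ tends to $a$ on interior compact sets.
\end{prp}

\begin{prf}
By Proposition \ref{betti} we may assume that (\ref{flat}) holds on enlarged sectors, and that the radius of $D$ is at most $1$. The function $\psi=\dist(u,u')/R$ is bounded and vanishes on $\partial D$. On each enlarged sector it is within $o(1)$ of a subharmonic function, since $k_je^{R\phi}o$ is harmonic.

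Given $\epsilon>0$, let $t_*$ maximize $\psi_\epsilon=\psi+\epsilon|t|^2+\epsilon\log|t|$. It stays away from the origin, so a disc about $t_*$, of radius depending only on $\epsilon$, meets $D$ within one enlarged sector. Apply the maximum principle there to $\psi_\epsilon-\epsilon|t-t_*|^2$. On the part of the boundary interior to $D$, this is less than $\psi_\epsilon(t_*)$ by a fixed amount. On $\partial D$ it is at most $\epsilon$. Hence $\psi_\epsilon\le\epsilon+o(1)$, and so $\psi\rightarrow0$ uniformly away from the origin. The gradient estimate for $u'$ extends this across the origin.

Now work on a small disc inside a sector, and translate so that $k_j=1$. Lift $u'$ to $F=qe^{\xi}$ with $q\in Q$ and $\xi\in\lie{a}$. The projection to $\xi$ does not increase distances, so $\xi-R\phi=o(R)$. In this frame $R\re(\Phi\,dt)=d\xi+\sum_{\alpha>0}\Psi_\alpha$, where $\Psi_\alpha$ is a multiple of $e_\alpha+e_{-\alpha}$. The $\lie{a}$-component of the harmonic map equation is
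$$\nabla^2(\xi-R\phi)=-\sum_{\alpha>0}|\Psi_\alpha|^2\,\alpha.$$
Pairing with a vector in $C$ and a cut-off function gives $\int|\Psi_\alpha|^2=o(R)$ locally. Integration by parts then gives $\int|d\xi-R\,d\phi|^2=o(R^2)$. So $\Phi\rightarrow\gamma$ in $L^2$ on a smaller disc. Since $\Phi$ is locally bounded and its characteristic is holomorphic, the result follows from Vitali's theorem.
\end{prf}

The converse rests on the asymptotics of harmonic metrics along monotone paths, conjectured in \cite{KNPS} and proved for $GL(n,\C)$ by Mochizuki \cite{Mo}. The first two steps below adapt those ideas to a split group.

\begin{prp}\label{toflat}
Let $u$ be the harmonic map given by any harmonic metric on a Higgs family. Then, on a smaller disc, $u\sim k_je^{R\phi}o$ on each $S_j$ for some $k_j\in G$.
\end{prp}

\begin{prf}
1. Work first on a disc not containing $0$. In a holomorphic diagonalizing frame $\Phi=\gamma'$, where $\gamma'\rightarrow\gamma$. The metric is a matrix $k\in\exp(i\lie{u})$ satisfying
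$$\partial_{\bar t}(k^{-1}\partial_tk)=\frac{R^2}{4}[\gamma',k^{-1}\gamma'^*k].$$
Since $\gamma'$ is a normal matrix,
$$\partial_t\partial_{\bar t}\tr k=|k^{-1/2}\partial_tk|^2+\frac{R^2}{4}\,|[k,\gamma']k^{-1/2}|^2.$$
Simpson's estimate bounds $k$, because the orbit map of $\gamma'$ is proper. As the stabilizer of $\gamma'$ is the finite group $M$, the norms of $[k,\gamma']$ and $k-1$ are comparable. So $\psi=\tr(k-1)$, which is comparable to $|k-1|^2$, satisfies $\nabla^2\psi\ge\epsilon R^2\psi$ for some $\epsilon>0$. By the maximum principle $k\equiv1$ on a smaller disc. The second identity now makes $\partial_tk$ negligible in $L^2$, and the first makes it uniformly negligible.

The unitary frame nearest to the diagonalizing frame is therefore a lift $F$ of $u$ with $F^{-1}dF\equiv R\,d\phi'$. Here $\phi'$ is a primitive of $\re(\gamma'dt)$ which tends to $\phi$. Integrating, we find that on a sufficiently small fixed neighbourhood of any non-zero point
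\begin{equation}
F=he^{R\phi'}x,\qquad x\equiv1,
\label{exact}
\end{equation}
with $h\in G$ independent of $t$.

\noindent 2. A single $h$ satisfies (\ref{exact}) along any compact monotone path avoiding $0$. Indeed, suppose that $h$ and $h'$ serve on consecutive pieces which meet at $t_1$, and put $\phi_1=\phi'(t_1)$. Then
\begin{equation}
e^{-R\phi_1}h^{-1}h'e^{R\phi_1}=x_-x_+,
\label{gauss}
\end{equation}
where $x_\pm\equiv1$ are the factors of the Gauss decomposition for the chamber of the path, with $x_-$ lower unipotent. The element $he^{R\phi_1}x_-e^{-R\phi_1}$ serves on both pieces, since conjugation contracts $x_-$ along the first and does not expand $x_+$ along the second.

\noindent 3. Consider the triangle formed by $\rho_j$, $\rho_{j+1}$ and a monotone spiral from $t_1\in\rho_j$ to $t_2\in\rho_{j+1}$. Put $\phi_i=\phi'(t_i)$. Apply step 2 to the rays outside $|t|<\epsilon$, and let $\epsilon$ tend to zero slowly with $R$. Since $u$ has derivative $O(R)$, we obtain elements $h,h',h''$ which approximate $u$ in the sense of (\ref{flat}) on the sides $0t_1$, $t_1t_2$, $0t_2$. The left hand side of (\ref{gauss}) still tends to $1$. This time decompose it using the chamber of $\phi_2$. Then
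$$h^{-1}h'e^{R\phi_2}=y_-e^{R\phi_2}y_+,$$
where $y_-=e^{R\phi_1}x_-e^{-R\phi_1}$ and $y_+=e^{R(\phi_1-\phi_2)}x_+e^{R(\phi_2-\phi_1)}$.

Up to $o(R)$, the Cartan projection of this element is the vector distance from $u(0)$ to $u(t_2)$, which the third side shows to be $R\phi_2+o(R)$. Apply the element to a highest weight vector $v$ of regular highest weight. We find that $y_-v$ is moderate. The orbit map of $v$ is a closed embedding of the lower unipotent group, so $y_-$ is moderate. By transposition, so is $y_+$.

Hence $k_j=hy_-$ satisfies $u\sim k_je^{R\phi}o$ at all three vertices. By Proposition \ref{diamond}(ii) this holds on the three sides, and by the maximum principle it holds inside. The triangle contains the part of $S_j$ in a smaller disc.
\end{prf}

\begin{thm}\label{local}
For every $n\in\tilde N$ the projective variety $X_n$ is homotopy equivalent to $Y_n$. Moreover
$$\zeta=\sum_{J}(-1)^{(\nu-|J|)/2}\prod_{l\in J}\tau_{\beta_l},$$
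where $J$ runs over the distinguished subsets for the Stokes word and the product is taken in increasing order.
\end{thm}

\begin{prf}
1. By Proposition \ref{tohiggs}, ${\mathcal F}(T)$ is the set of harmonic flat families modulo homotopies through such families, and their Higgs bundles have characteristics tending to $a$. Let $F$ be the lift in (\ref{exact}). If $u\sim he^{R\phi}o$ on a monotone path through $t$, Proposition \ref{diamond}(ii) shows that
\begin{equation}
e^{-R\phi(t)}h^{-1}F(t)\equiv\hbox{ a moderate element of }mA
\label{frame}
\end{equation}
for a unique $m\in M$. Taking $h=1$ and $t=t_0$, we frame the Higgs bundle by requiring $m=1$. This defines a map ${\mathcal F}(T)\rightarrow{\mathcal H}(T)$, natural in $T$.

Given a Higgs family, choose harmonic metrics by solving the Dirichlet problem. Normalize the harmonic map by $u(0)=o$ and $u(t_1)\in\exp(C)o$, for a small $t_1\in\rho_0$, and take $t_0<t_1$. By Propositions \ref{toflat} and \ref{diamond}(ii), it satisfies (\ref{flat}). The normalization is unique up to $M$, and exactly one choice induces the given framing. That choice is continuous, so our map is surjective.

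Applying this to a homotopy, with the given metrics at the ends, proves injectivity, provided that normalizing a harmonic flat family does not change its class. The normalizing element $h$ satisfies $he^{R\phi}o\sim e^{R\phi}o$ on the segment $[0,t_1]$. By Proposition \ref{diamond} and its proof, $h$ has a Gauss decomposition in $Q^-MAQ$ whose factors have the same property. The $M$-factor is trivial because the framing is preserved. Scaling the logarithms of the other three factors to zero gives the required homotopy.

\noindent 2. With Propositions \ref{betti} and \ref{dolb} we now have a natural bijection $[T,Y]\cong[T,X]$. To see that it preserves $n$, fix $f\in Y_n$ and a harmonic $u\sim u_f$. Continue $F$ round the circle $|t|=t_0$, as a path in $\tilde G$. On $\rho_j$ we have $e^{-R\phi}h_{j-1}^{-1}h_je^{R\phi}\equiv1$ in $\tilde G$. So (\ref{frame}) holds in $\tilde G$ on each $S_j$, with $h=h_j$ and $m=1$. Since $h_{d-1}\in AQn$, the path $F$ returns as $Fn$. This says that the Higgs bundle has invariant $n$.

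Both $X_n$ and $Y_n$ are semialgebraic, so they have the homotopy types of finite polyhedra. The natural bijection $[T,Y_n]\cong[T,X_n]$ therefore comes from a homotopy equivalence.

\noindent 3. We claim that $Y$ is a manifold of dimension $L-|\Delta|/2$. Without the condition on $f_d$ the sequences form $\R^L$, so it suffices to show that $f_d$ is a submersion along $Y$. We can move the tail $(f_j,\dots,f_d)$ by the stabilizer of $f_j$. A covector annihilating the image is therefore an element $\eta$ in the nilradical of the stabilizer of every $f_j$.

If $\eta\ne0$, then $ho\mapsto\log|\Ad(h)^{-1}\eta|$ is convex and Lipschitz. Its composite with a harmonic $u\sim u_f$ is subharmonic. This composite is $o(R)$ at the origin, at most $o(R)$ on the boundary circle, and at most $-\epsilon R$ on a fixed arc near $\rho_0$. That contradicts the mean value inequality.

By Poincar\'e duality, $\chi(Y_n)$ is $(-1)^{L-|\Delta|/2}$ times the Euler characteristic with compact supports.

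\noindent 4. We calculate the latter by Deodhar's method \cite{Deo}. The double cosets of $AQ$ in $\tilde G$ are indexed by $\tilde N$. Let $T_n$ be the characteristic function of the coset of $n$, multiplied by the sign of its image in $W$. Convolve these functions by integrating over $\tilde G/AQ=\tilde U$ with respect to the Euler characteristic with compact supports.

Then $T_nT_{n'}=T_{nn'}$ when the lengths add. The cell of $n_i$ is the arc $\exp(\vartheta Z_i)$, $0<\vartheta<\pi$, and its convolution square is $-1$ on the arc $0<\vartheta<2\pi$. Hence
$$T_{n_i}T_{n_i}=T_{n_i}-T_{n_i^2}+T_{n_i^3}.$$
Identify $T_n$ with $n\in\Z[\tilde N]$. Right convolution by $T_{n_i}$ then takes $n$ to $nn_i$ if the length goes up, and to $n(\tau_i-1)n_i$ if it goes down. In a distinguished subword, half of the $L-|J|$ retained letters lower the length. Putting $b=n_{i_1}\cdots n_{i_L}$ and using (\ref{conj}), we see that the part of $T_{n_{i_1}}\cdots T_{n_{i_L}}$ supported on $\tilde M$ is
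$$\sum_J(-1)^{(L-|J|)/2}\Big(\prod_{l\in J}\tau_{\beta_l}\Big)\,b.$$
By the definition of convolution, the coefficient of $nb$ here is $(-1)^L$ times the Euler characteristic with compact supports of $Y_n$. Step 3 and $L=\nu+|\Delta|$ now give the formula.
\end{prf}

\section{Characteristic classes for split groups}

Fix a unitary character $\kappa$ of $\pi_1(U)$. Let ${\mathcal N}$ be the quotient of $\C[\tilde N]$ by the relations $c=\kappa(c)$, a finite-dimensional algebra graded by $W$. Its identity component has dimension $|M|$. That component is the sum of the algebras $\End\delta$, where $\delta$ runs over the irreducible representations of $\tilde M$ on which $\pi_1(U)$ acts by $\kappa$. Write $1_\delta$ for the corresponding idempotent, and $W_\delta\subset W$ for the stabilizer of the class of $\delta$.

An element of degree $w$ carries $1_\delta$ to $1_{w\delta}$ when it is moved past it. So if it commutes with $\tilde M$, it annihilates $1_\delta$ unless $w\in W_\delta$.

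The element $\tau_\alpha^2=2+m_\alpha+m_\alpha^{-1}$ acts on $\delta$ as a non-negative scalar. We write $\sigma_\alpha(\delta)\ge0$ for its square root. If $\sigma_\alpha(\delta)=0$ then $\tau_\alpha1_\delta=0$, and otherwise $s_\alpha\in W_\delta$.

\begin{prp}\label{extend}
The representation $\delta$ extends to a representation $\mu$ of the inverse image of $W_\delta$ in $\tilde N$, in such a way that $\mu(\tau_\alpha)=\sigma_\alpha(\delta)$ whenever $\sigma_\alpha(\delta)\ne0$.
\end{prp}

\begin{prf}
By Clifford theory $1_\delta{\mathcal N}1_\delta=\End\delta\otimes{\mathcal C}$, where ${\mathcal C}$ is a twisted group algebra of $W_\delta$. Extensions of $\delta$ correspond to homomorphisms ${\mathcal C}\rightarrow\C$.

The roots with $\sigma_\alpha(\delta)\ne0$ form a $W_\delta$-invariant root system, with Weyl group $W'$ say. So $W_\delta=W'\rtimes\Omega$, where $\Omega$ preserves a positive system. The elements $u_\alpha=\tau_\alpha1_\delta/\sigma_\alpha(\delta)$ of ${\mathcal C}$ satisfy $u_\alpha^2=1$. By (\ref{conj}), conjugation by an element of degree $w$ takes $u_\alpha$ to $u_{w\alpha}$. In particular $u_\alpha u_\beta u_\alpha=u_{s_\alpha\beta}$, and these relations imply the Coxeter relations of $W'$. Thus ${\mathcal C}$ is the crossed product of $\C[W']$ with a twisted group algebra of $\Omega$. If the twisting on $\Omega$ is trivial, there is a homomorphism with $u_\alpha\mapsto1$, as required. The twisting is certainly trivial if $\delta$ has any extension at all.

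We may assume that $\lie{g}$ is simple. If $\delta(m_\alpha^2)=1$ for long roots, then $\delta$ is a character of $M$ for a linear split group. Such a character occurs with multiplicity one in some irreducible representation of $U$ \cite[Theorem 4.3.16]{Vo}, and the line on which it occurs gives an extension. In type $C_r$ we reduce to this case by tensoring with a character of $\tilde U=\R\times SU(r)$.

In the remaining case $\delta(m_\alpha^2)=-1$, and hence $\sigma_\alpha(\delta)=\sqrt2$, for all long roots. Then $\Omega$ is a subquotient of the quotient of $W$ by the long reflections. Outside type $C_r$ that quotient is trivial, $\Z_2$ or $S_3$. So $\Omega$ has trivial Schur multiplier.
\end{prf}

Let $z$ be a zero of the discriminant, of order $\nu$, whose Stokes word has roots $\beta_1,\dots,\beta_L$. Define
\begin{equation}
I_z(\delta)=\sum_{J\ {\rm distinguished}}(-1)^{(\nu-|J|)/2}\prod_{l\in J}\sigma_{\beta_l}(\delta).
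\label{factor}
\end{equation}
The roots are transported to the base point along a path. If $\delta$ is fixed by the monodromy of the cameral cover, the choice of path is immaterial.

\begin{thm}\label{main}
Let $G^r$ be a connected split real semisimple Lie group with finite centre, and suppose that the discriminant of $a$ is not identically zero. For every unitary character $\kappa$ of $\pi_1(U)$,
$$\sum_{c\in\pi_1(U)}\kappa(c)\,\chi(a,c)=\sum_{\delta}\left(\frac{|M|}{\dim\delta}\right)^{2g-2}\prod_zI_z(\delta).$$
The sum is over the irreducible representations of $\tilde M$ on which $\pi_1(U)$ acts by $\kappa$ and whose class is fixed by the monodromy of the cameral cover. If all the zeros are simple, the right hand side is
\begin{equation}
\sum_{\delta}\Big(\frac{|M|}{\dim\delta}\prod_{\alpha\in\Delta}\sigma_\alpha(\delta)\Big)^{2g-2},
\label{generic}
\end{equation}
and here the condition on the monodromy can be dropped.
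\end{thm}

\begin{prf}
Put $C_i=\sum[x_i,y_i]$, summed over the $|M|^2$ lifts of the monodromy round the $i$th handle. By Proposition \ref{glue}, the left hand side is $|M|^{-1}$ times the coefficient of $1$ in $\prod C_i\prod\zeta_j\in{\mathcal N}$. By orthogonality of characters this is
\begin{equation}
\frac{1}{|M|^2}\sum_\delta\dim\delta\,\tr\delta\Big(\prod_iC_i\prod_j\zeta_j\Big).
\label{trace}
\end{equation}

Each factor commutes with $\tilde M$, so $\delta$ contributes only if the degree of each factor lies in $W_\delta$. Let $\bar x,\bar y\in W$ be the monodromy round a handle. Summing over $x$ first, we have $\sum_x[x,y]=(\sum_xxyx^{-1})y^{-1}$, and the bracket commutes with $\tilde M$. So $1_\delta C_i=0$ unless $\bar x\bar y\bar x^{-1}\in W_\delta$. Summing over $y$ first gives the same for $\bar y\bar x^{-1}\bar y^{-1}$. Together with $[\bar x,\bar y]\in W_\delta$, these conditions force $\bar x,\bar y\in W_\delta$. Thus only representations fixed by the whole monodromy contribute.

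For such a $\delta$, take $\mu$ from Proposition \ref{extend}. Schur's orthogonality relations give
$$\mu(C_i)=\frac{|M|}{\dim\delta}\sum_y\tr\mu(y)\,\mu(y)^{-1}=\left(\frac{|M|}{\dim\delta}\right)^2,$$
and Theorem \ref{local} gives $\mu(\zeta_j)=I_{z_j}(\delta)$. Substituting in (\ref{trace}) proves the formula.

At a simple zero the local factor is $\sigma_\alpha(\delta)$, by Proposition \ref{simple}. Suppose that all zeros are simple and that $\delta$ is fixed by the monodromy. If some $\sigma_\alpha(\delta)$ vanish, the product of the corresponding roots defines a section of a positive power of $K$. This has a zero, so $\delta$ contributes nothing. On the other hand, any $\delta$ for which no $\sigma_\alpha(\delta)$ vanishes is fixed by all of $W$. A $W$-orbit $O\subset\Delta$ accounts for $|O|(2g-2)$ zeros, and (\ref{generic}) follows.
\end{prf}

\begin{rmks}

\noindent 1. Formula (\ref{generic}) does not use Sections \ref{stokes} and \ref{harm}. The representations which contribute to it are of the kind called pseudospherical in \cite{ABPTV}.

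\noindent 2. For $SL(2,\R)$ the Stokes word is $s^{\nu+2}$, and Theorem \ref{local} gives
$$\zeta=\sum_j(-1)^j{\nu-j\choose j}\tau_\alpha^{\nu-2j}=n_\alpha^{\nu}+n_\alpha^{\nu-2}+\dots+n_\alpha^{-\nu}.$$
These are the $\nu+1$ ways of sharing the zero.

\noindent 3. For $G_2$, suppose that the quadratic differential has a simple zero at which the sextic has a generic triple zero. Then $\nu=6$ and the Stokes word is $(s_1s_2)^9$. When all $\sigma_\alpha(\delta)$ equal $\sigma$, the factor (\ref{factor}) is $\sigma^6-4\sigma^4+3\sigma^2$. For non-trivial $\kappa$ there is just one $\delta$, with $\sigma^2=2$. The factor is $-2$, where six simple zeros would give $8$. So one such singularity reverses the sign of $\chi(a,0)-\chi(a,1)$.
\end{rmks}

\section{Points of order two}

Finally let $G^r$ be the split form of a simply connected simple complex group $G^c$ of rank $r$. Write $w\in\Z_2$ for $c$ mod $2$. Outside type $C_r$ this is the whole characteristic class.

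When the discriminant has simple zeros, the fibre of the $G^c$-moduli space is an abelian variety $P$ of dimension $p=(g-1)\dim G^c$, and the automorphism group of each of its points is the centre of $G^c$ (see \cite{DP}). With the canonical section as origin, the involution $(E,\Phi)\mapsto(\theta E,-\theta\Phi)$ acts on $P$ as $-1$ \cite[\S4]{Hit},\cite[Theorem 4.12]{LS}.

The Picard group of the stack of $G^c$-bundles is infinite cyclic, and its positive generator ${\mathcal L}$ pulls back to the determinant bundle for the subgroup $SL(2,\C)$ of a long root \cite{LaS},\cite{So}. Regular functions on the stack are constant, so $\theta$ has a unique lift to ${\mathcal L}$ which is the identity over the trivial bundle. The centre acts trivially on ${\mathcal L}$, as one sees at the trivial bundle. Hence ${\mathcal L}$ defines a symmetric line bundle on $P$.

In what follows we count all the roots of $G_2$, and of the simply laced types, as long. Let $\varepsilon$ be the corank mod $2$ of the Cartan matrix of the long simple roots. Let $s$ be the number of short roots plus the number of short simple roots. Where the table has two values, the first is for $r$ even and the second for $r$ odd.
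$$\begin{array}{c|ccccccc}
 &A_r&B_r&C_r&D_r&E_7&F_4&G_2,\,E_6,\,E_8\\ \hline
\varepsilon&0,\,1&1,\,0&1&2,\,1&1&0&0\\
s&0&2r+1&2r^2-r-1&0&0&26&0
\end{array}$$

\begin{thm}\label{two}
(i) For every $G^r$-Higgs bundle, $\theta$ acts on the fibre of ${\mathcal L}$ as $(-1)^w$.

\noindent (ii) Suppose that the discriminant has simple zeros. Then $w$ is a well-defined quadratic function on $P[2]$, whose bilinear form is $c_1({\mathcal L})$ mod $2$. Its value at a point is the parity of the order of vanishing there of any non-zero invariant section of ${\mathcal L}|_P$.

\noindent (iii) The number of zeros of $w$ on $P[2]$ is
$$2^{2p-1}+2^{p-1+\varepsilon g+s(g-1)}.$$
\end{thm}

\begin{prf}
1. The lift of $\theta$ is an involution, so it acts over an $H$-bundle by a sign. The sign is locally constant on the stack of $H$-bundles and hence depends only on $c$. Since $m_\alpha^2$ generates $\pi_1(U)$ for a root of greatest length, it suffices to consider $SL(2,\C)$ and a bundle $V=\Lambda\oplus\Lambda^{-1}$, with $c=\deg\Lambda$. Here $\theta$ is conjugation by ${\rm diag}(i,-i)$. Up to a constant, our lift is therefore the action of this automorphism on the determinant of the cohomology of $V$, which is
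$$i^{\chi(\Lambda)}(-i)^{\chi(\Lambda^{-1})}=(-1)^{\deg\Lambda}.$$
The trivial bundle shows that the constant is $1$. This proves (i).

\noindent 2. For trivial $\kappa$ the $\delta$ are characters of $M$, and only the trivial one contributes to (\ref{generic}). So the weighted number of $G^r$-Higgs bundles over $a$ is $(2^{r+|\Delta|})^{2g-2}=2^{2p}$. Each of them lies over a point of $P[2]$.

A reduction of such a point to $G^r$ is determined by the isomorphism it gives with its image under the involution. The number of reductions is thus at most the order of the automorphism group, and the total weight over each point is at most $1$. Since $|P[2]|=2^{2p}$, it is exactly $1$.

By (i), $w$ is then a function on $P[2]$. A non-zero invariant section is even or odd about a point according to the action on the fibre, which gives the statement about vanishing. For any symmetric line bundle on an abelian variety, this action defines a quadratic function whose bilinear form is the first Chern class mod $2$ \cite[\S2]{Mum}. This proves (ii).

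\noindent 3. Now take $\kappa=(-1)^w$. By (\ref{pres}), $m_i^2$ acts as $-1$ for long simple roots, so that $\sigma_i=\sqrt2$. For short ones $m_i^2=1$, so $\sigma_i\ne0$ only if $\delta(m_i)=1$, and then $\sigma_i=2$.

The contributing $\delta$ are therefore the irreducible representations of the algebra generated by the $m_i$ for the $r'$ long simple roots, with relations $m_i^2=-1$ and $m_im_j=\epsilon_{ij}m_jm_i$. This is a twisted group algebra of $\Z_2^{r'}$ whose centre has dimension $2^\varepsilon$. It has $2^\varepsilon$ irreducible representations, each of dimension $2^{(r'-\varepsilon)/2}$. If $\Delta'$ is the set of long roots, (\ref{generic}) gives
$$\sum_{P[2]}(-1)^w=2^\varepsilon\,2^{(g-1)(2r-r'+\varepsilon+2|\Delta|-|\Delta'|)}=2^{p+\varepsilon g+s(g-1)}.$$
Adding $2^{2p}$ and dividing by $2$ proves (iii).
\end{prf}

\begin{rmks}

\noindent 1. For $SL(n,\R)$ the bundle ${\mathcal L}$ is the theta bundle of the spectral curve. By Riemann's singularity theorem, the sign in (i) is then the mod 2 index of \cite[Theorem 1]{Hit}. For the exceptional groups every representation has even Dynkin index, so (i) shows that every associated $SL(n,\R)$-Higgs bundle has $w_2=0$. The class $w$ cannot be obtained from that theorem by an embedding.

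\noindent 2. For $SL(2m,\R)$ we find $2^{2p-1}+2^{p+g-1}$ zeros. In the 2013 arXiv version of \cite[Proposition 2]{Hit} the second term carries a sign $(-1)^{m(g-1)}$. That expression counts the points at which $w_2$ has the same value as on the canonical section. For $SL(2,\R)$ in genus $2$, for instance, the $16$ points in the Teichm\"uller components have $w_2=1$ and the other $48$ have $w_2=0$.

\noindent 3. For $Sp(2m,\R)$ and $\kappa(c)=e^{4i\lambda c}$, formula (\ref{generic}) becomes
$$2^{(2g-2)(2m^2-m)}\left((2\cos\lambda)^{4m(g-1)}+(2\sin\lambda)^{4m(g-1)}\right).$$
Its Fourier coefficients are the binomial counts of \cite[\S6]{Hit}, with each Higgs bundle given weight $1/2$.
\end{rmks}

\begin{thebibliography}{99}
\bibitem{ABPTV} J.Adams, D.Barbasch, A.Paul, P.Trapa \& D.Vogan, Unitary Shimura correspondences for split real groups, {\it J. Amer. Math. Soc.} {\bf 20} (2007), 701--751.
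\bibitem{At} M.F.Atiyah, Riemann surfaces and spin structures, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 4} (1971), 47--62.
\bibitem{Bar} D.Baraglia, Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations, arXiv 1612.01583.
\bibitem{BS} D.Baraglia \& L.P.Schaposnik, Cayley and Langlands type correspondences for orthogonal Higgs bundles, arXiv 1708.08828.
\bibitem{BBMY} R.Bezrukavnikov, P.Boixeda Alvarez, M.McBreen \& Z.Yun, Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers, preprint (2022).
\bibitem{Bo} P.Boalch, Geometry and braiding of Stokes data; fission and wild character varieties, {\it Ann. of Math.} {\bf 179} (2014), 301--365.
\bibitem{BCR} J.Bochnak, M.Coste \& M.-F.Roy, ``Real algebraic geometry'', Springer, Berlin (1998).
\bibitem{Ch} S.Y.Cheng, Liouville theorem for harmonic maps, {\it Proc. Sympos. Pure Math.} {\bf 36} (1980), 147--151.
\bibitem{DK} H.Delfs \& M.Knebusch, Separation, retractions and homotopy extension in semialgebraic spaces, {\it Pacific J. Math.} {\bf 114} (1984), 47--71.
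\bibitem{Deo} V.Deodhar, On some geometric aspects of Bruhat orderings I, {\it Invent. Math.} {\bf 79} (1985), 499--511.
\bibitem{DP} R.Donagi \& T.Pantev, Langlands duality for Hitchin systems, {\it Invent. Math.} {\bf 189} (2012), 653--735.
\bibitem{Don} S.K.Donaldson, Boundary value problems for Yang-Mills fields, {\it J. Geom. Phys.} {\bf 8} (1992), 89--122.
\bibitem{EOP} A.Eskin, A.Okounkov \& R.Pandharipande, The theta characteristic of a branched covering, {\it Advances in Math.} {\bf 217} (2008), 873--888.
\bibitem{GP} O.Garc\'ia-Prada \& A.Pe\'on-Nieto, Abelianization of Higgs bundles for quasi-split real groups, {\it Transform. Groups} {\bf 28} (2023).
\bibitem{HM} T.Hameister \& B.Morrissey, The Hitchin fibration for symmetric pairs, arXiv 2407.00961.
\bibitem{Ham} R.S.Hamilton, ``Harmonic maps of manifolds with boundary'', Lecture Notes in Math. {\bf 471}, Springer, Berlin (1975).
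\bibitem{Har} J.Harris, Theta-characteristics on algebraic curves, {\it Trans. Amer. Math. Soc.} {\bf 271} (1982), 611--638.
\bibitem{Hit} N.J.Hitchin, Higgs bundles and characteristic classes, arXiv 1308.4603.
\bibitem{KNPS} L.Katzarkov, A.Noll, P.Pandit \& C.Simpson, Harmonic maps to buildings and singular perturbation theory, {\it Comm. Math. Phys.} {\bf 336} (2015), 853--903.
\bibitem{KR} B.Kostant \& S.Rallis, Orbits and representations associated with symmetric spaces, {\it Amer. J. Math.} {\bf 93} (1971), 753--809.
\bibitem{LaS} Y.Laszlo \& C.Sorger, The line bundles on the moduli of parabolic $G$-bundles over curves and their sections, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 30} (1997), 499--525.
\bibitem{Mo} T.Mochizuki, Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces, {\it J. Topol.} {\bf 9} (2016), 1021--1073.
\bibitem{Mum} D.Mumford, On the equations defining abelian varieties I, {\it Invent. Math.} {\bf 1} (1966), 287--354.
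\bibitem{Pi} J.Piontkowski, Theta-characteristics on singular curves, {\it J. London Math. Soc.} {\bf 75} (2007), 479--494.
\bibitem{PS} A.Pressley \& G.Segal, ``Loop groups'', Oxford University Press, Oxford (1986).
\bibitem{LS} L.P.Schaposnik, Spectral data for $G$-Higgs bundles, D.Phil thesis (Oxford), arXiv 1301.1981.
\bibitem{LS2} L.P.Schaposnik, A geometric approach to orthogonal Higgs bundles, arXiv 1608.00300.
\bibitem{STZ} V.Shende, D.Treumann \& E.Zaslow, Legendrian knots and constructible sheaves, {\it Invent. Math.} {\bf 207} (2017), 1031--1133.
\bibitem{Sim} C.Simpson, Harmonic bundles on noncompact curves, {\it J. Amer. Math. Soc.} {\bf 3} (1990), 713--770.
\bibitem{So} C.Sorger, On moduli of $G$-bundles on a curve for exceptional $G$, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 32} (1999), 127--133.
\bibitem{Tr} M.-T.Q.Trinh, From the Hecke category to the unipotent locus, preprint (2021).
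\bibitem{Vo} D.A.Vogan, ``Representations of real reductive Lie groups'', Birkh\"auser, Boston (1981).
\bibitem{Wig} M.Wiggerman, The fundamental group of a real flag manifold, {\it Indag. Math.} {\bf 9} (1998), 141--153.
\end{thebibliography}
\end{document}
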